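\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Xa}{X^{(1)}}
\newcommand{\Xb}{X^{(2)}}
\newcommand{\Xq}{X^{(q)}}
\newcommand{\hIC}{\widehat{IC}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\emph{#1}}}

\title{THE COVARIATION BETWEEN THE DIFFUSION PARTS GIVEN ASYNCHRONOUS OBSERVATIONS: CONSISTENCY FOR ARBITRARY JUMPS AND OPTIMAL SPEED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

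\begin{abstract}
We study two semimartingales, each observed at its own times, and separate their {\it integrated covariation} $IC$ from their co-jumps. Gobbi and Mancini proved that a threshold estimator of $IC$ is consistent if the observations are synchronous or the jumps have finite activity. We show that it is consistent for arbitrary semimartingale jumps and arbitrary asynchronous stopping times, under a sharp condition on the threshold.

We then find the best possible speed. For every pair of jump activity indices in $[0,2]^2$ and every pair of observation steps we determine the minimax risk up to a constant, logarithms included. It is attained by putting a threshold on the products of the increments. A second estimator, which does not use the indices, loses at most a logarithmic factor, and we prove that such a loss is unavoidable. For completely irregular deterministic grids we obtain the minimax risk up to a logarithmic factor.
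\end{abstract}

\section{Introduction}
Let $\Xa$ and $\Xb$ be semimartingales on $[0,1]$, for instance two log-prices, with continuous local martingale parts $C^{(1)}$ and $C^{(2)}$. Their quadratic covariation splits as
$$
[\Xa,\Xb]_1=IC+CJ,\qquad IC:=\langle C^{(1)},C^{(2)}\rangle_1,\quad CJ:=\sum_{t\le1}\Delta\Xa_t\Delta\Xb_t .
$$
Each process is recorded at its own discrete times, and we want to recover the {\it integrated covariation} $IC$ and the sum $CJ$ of the {\it co-jumps} separately.

Gobbi and Mancini (\cite{GM}, see also \cite{MG}) apply the threshold method of \cite{Man09}. They delete each increment whose square exceeds a level $r_h$, where $h$ is the mesh, $r_h\to0$ and $h\log(1/h)/r_h\to0$, and they sum the cross products of the remaining increments. For synchronous observations they prove consistency when the processes are It\^o semimartingales with locally bounded coefficients, a case also covered by \cite{Jac08}. For asynchronous observations they sum over overlapping intervals, as in \cite{HY,HK}, and prove consistency when the jumps have finite activity. They obtain the speed $\sqrt h$ for finite activity jumps and synchronous, evenly spaced data.

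Our first result is that the same estimator is consistent with no hypothesis on the jumps or the drifts, at arbitrary asynchronous stopping times, whenever $r_h\to0$ and $h/r_h\to0$. We only ask that the brackets $\langle C^{(q)}\rangle$ be absolutely continuous.

Our main result gives the optimal speed. Let the jumps of $\Xq$ have activity index at most $\alpha_q\in[0,2]$, let $\Xq$ be observed with step of order $h_q$, where $h_2\le h_1$, and put
\begin{equation}\label{gamma}
\gamma_1=1-\alpha_1\Big(1-\frac1{\alpha_2\vee1}\Big),\qquad
\gamma_2=1-\alpha_2\Big(1-\frac1{\alpha_1\vee1}\Big).
\end{equation}
Then the minimax risk, both for $IC$ and for $CJ$, has the exact order
\begin{equation}\label{R}
R=h_1^{\gamma_1/2}+\Big(h_2\log\frac{eh_1}{h_2}\Big)^{\gamma_2/2}
+1_{\{\alpha_1=\alpha_2\}}\Big(h_2\log\frac e{h_2}\Big)^{1-\alpha_1/2},
\end{equation}
with no restriction on the ratio $h_1/h_2$. The first term remains even if $\Xb$ is observed continuously. The logarithm in the second term is the cost of not knowing in which of the $h_1/h_2$ short intervals a jump of $\Xa$ took place. The third term comes from co-jumps which are hidden in the Gaussian tails of both processes.

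The closest work on asynchronous data is by Koike \cite{Koi14,Koi16}. Under structural conditions on the jumps and on the sampling, he proves consistency of truncated Hayashi--Yoshida estimators with infinite activity jumps, and mixed normality with jumps of finite variation. Bibinger and Vetter \cite{BV} treat the total covariation $IC+CJ$.

To our knowledge, speeds for jumps of infinite variation have been studied only for univariate or synchronous data. Mancini \cite{Man17} computes the speed of the estimator of \cite{GM} for stable small jumps. It can be as slow as about $h^{1-\alpha/2}$, where $\alpha$ is the larger index, and (\ref{R}) is polynomially smaller than this whenever the two indices differ and $\alpha>1$. For one process of index $\alpha>1$, Jacod and Rei\ss\ \cite{JR} prove the lower bound $(h/\log(1/h))^{1-\alpha/2}$ and attain it for L\'evy processes. Papagiannouli \cite{Pap} extends their result to bivariate L\'evy processes. Liu \cite{Liu} raises the univariate lower bound to $h^{1-\alpha/2}$ for general It\^o semimartingales. He uses jumps that react to the price inside an observation interval, so that two models have identical laws at the observation times. Our lower bounds use the same principle. With more structure on the jumps, faster speeds are possible \cite{JT}.

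Section 2 fixes the framework. Section 3 deals with consistency and section 4 with the optimal speed. Section 5 treats unknown indices and irregular grids. We conclude in section 6, and the proofs are collected in section 7.

\section{Framework and notation}
The processes $\Xa,\Xb$ are real semimartingales, started at $0$, on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ satisfying the usual conditions.

\begin{quote}
\textbf{A1}. The brackets $\langle C^{(1)}\rangle$ and $\langle C^{(2)}\rangle$ are absolutely continuous. We write $d\langle C^{(q)}\rangle_t=c^{(q)}_tdt$.

\textbf{A2}. For $q=1,2$, the process $\Xq$ is observed at an a.s.\ finite number of stopping times $0=\tau^{(q)}_0\le\tau^{(q)}_1\le\dots$, the last of which equals $1$.
\end{quote}

\noindent\textbf{Notation.}
\begin{itemize}
\item $\pi^{(q)}$ is the partition into the intervals $]\tau^{(q)}_{i-1},\tau^{(q)}_i]$, and its mesh is the largest of their lengths. Intervals of $\pi^{(1)}$ are denoted by $I$ and those of $\pi^{(2)}$ by $I'$. We write $I\sim I'$ if $I\cap I'\ne\emptyset$.
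\item $V(I)$ is the increment of a process $V$ over $I$, and $|I|$ is the length of $I$. Inside sums, $x=\Xa(I)$ and $y=\Xb(I')$.
\item $H(V,V')=\sum_{I\sim I'}V(I)V'(I')$ is the Hayashi--Yoshida sum.
\item $K$ is a finite positive constant which may change from line to line. It depends only on the indices $\alpha_1,\alpha_2$ and on the constants $A,M,\Lambda$ introduced below. We write $u\asymp v$ if $u/K\le v\le Ku$.
\end{itemize}

\section{Arbitrary jumps: consistency}
Consider a sequence of observation schemes satisfying \textbf{A2}, indexed by $n$, and let $h^{(n)}$ be the larger of the two meshes. The thresholds $r_n>0$ are random variables, which may depend on the whole sample.

\begin{quote}
\textbf{A3}. $r_n\to0$ and $h^{(n)}/r_n\to0$ in probability.
\end{quote}
With $x_\star=x1_{\{x^2\le r_n\}}$, the estimator of \cite{GM} is $\hIC_n=\sum_{I\sim I'}x_\star y_\star$.

\begin{theorem}[Consistency, arbitrary jumps and asynchronous observations]\label{cons}
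Under \textbf{A1} to \textbf{A3},
$$\hIC_n\toP IC,\qquad H(\Xa,\Xb)-\hIC_n\toP CJ.$$
\end{theorem}

The difficulty is that one interval may contain arbitrarily many intervals of the other partition. The deleted increments then accumulate, and their sum need not be bounded. We show that their absolute values add up to $o_P(r_n^{-1/2})$. This is enough, because they are multiplied by a retained increment, whose size is at most $r_n^{1/2}$.

\begin{remark}[Sharpness of \textbf{A3}]
Take the synchronous grid of step $1/n$ and deterministic $r_n$. If $\limsup r_n>0$, consistency fails for $\Xa=\Xb=\eps N$, with $N$ a Poisson process and $\eps$ small. If $nr_n\to k<\infty$ along a subsequence, let $\Xa=\Xb=W$ be a Brownian motion. Along that subsequence $\hIC_n$ tends to $E[W_1^21_{\{W_1^2\le k\}}]<1=IC$. For one evenly sampled process with finite activity jumps, the sharp condition on the threshold goes back to \cite{FN}.
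\end{remark}

\section{Infinite activity jumps: optimal speed of convergence}
Fix $A>0$ and $\alpha_1,\alpha_2\in[0,2]$. Put $w_q(x)=|x|^{\alpha_q}\vee x^2$ for $x\ne0$, and $w_q(0)=0$. We denote by $\cS(\alpha_1,\alpha_2)$ the class of bivariate It\^o semimartingales, on any filtered space, of the form
$$
X_t=\int_0^ta_sds+C_t+\int_0^t\!\!\int_{\mathbb R^2}v\,\big(\mu(ds,dv)-F_s(dv)ds\big),
$$
where $\mu$ is the jump measure, $F_s(dv)ds$ is its compensator, \textbf{A1} holds, and
\begin{equation}\label{class}
|a_t|+c^{(1)}_t+c^{(2)}_t+\int\big(w_1(v_1)+w_2(v_2)\big)F_t(dv)\le A .
\end{equation}
This is a bivariate version of the class of \cite{JR}, with square integrable large jumps. The index $0$ means finite activity, the index $1$ means finite variation, and the index $2$ allows any activity. Nothing is assumed on the dependence between the jumps or on the regularity of the coefficients.

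Let $0<h_2\le h_1\le1$ be constants. The upper bounds use the first of the following conditions, and the lower bounds use the second.

\begin{quote}
\textbf{A4}. \textbf{A2} holds and the mesh of $\pi^{(q)}$ is at most $h_q$, for $q=1,2$.

\textbf{A5}. The partitions are deterministic, and all the intervals of $\pi^{(q)}$ have length in $[h_q/M,h_q]$, for $q=1,2$ and a constant $M\ge1$.
\end{quote}

Under \textbf{A4} we first {\it thin} the data. For $i=0,\dots,\lceil1/h_q\rceil$ we keep only the first observation of $\Xq$ made at or after time $(ih_q)\wedge1$. The retained times are stopping times, and the $i$-th new interval, which may be empty, lies in the {\it window} $[(i-1)h_q,(i+1)h_q]$. An evenly spaced grid of step $h_q$ is unchanged.

\begin{definition}
For $\theta>0$, the {\it product threshold estimator}, computed on the thinned data, is
$$
\hIC(\theta)=\sum_{I\sim I'}xy\,1_{\{|xy|\le\theta\,(w_1(x)\vee w_2(y))\}} .
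$$
\end{definition}

A large increment of one process is thus retained when it is paired with a sufficiently small increment of the other. By (\ref{class}), the co-jumps that pass this test have expected total size at most $A\theta$.

\begin{theorem}[Upper bound]\label{up}
There is $\Lambda_0=\Lambda_0(\alpha_1,\alpha_2,A)$ such that, under \textbf{A4}, for every $X\in\cS(\alpha_1,\alpha_2)$ and every $\theta\ge\Lambda_0R$, with $R$ as in (\ref{R}),
$$E|\hIC(\theta)-IC|+E|H(\Xa,\Xb)-\hIC(\theta)-CJ|\le K\theta .$$
\end{theorem}

\begin{theorem}[Minimax risk]\label{low}
For all $\alpha_1,\alpha_2\in[0,2]$ and every pair of grids satisfying \textbf{A5},
$$
\inf_{T}\sup_{X\in\cS(\alpha_1,\alpha_2)}E|T-IC|\ \asymp\ \inf_{T}\sup_{X\in\cS(\alpha_1,\alpha_2)}E|T-CJ|\ \asymp\ R,
$$
where $T$ runs over all measurable functions of the observations.
\end{theorem}

The following consequence is read off from (\ref{gamma}) and (\ref{R}).

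\begin{corollary}[Range of the speed $\sqrt h$]
Assume \textbf{A5} with $h_1=h_2=h\to0$. The speed $\sqrt h$ is attainable uniformly on $\cS(\alpha_1,\alpha_2)$ if and only if either $\alpha_1\wedge\alpha_2=0$, or $\alpha_1\vee\alpha_2\le1$ and $(\alpha_1,\alpha_2)\ne(1,1)$.
\end{corollary}

In particular, for the speed found in \cite{GM} it is enough that {\it one} of the two processes has finite activity.

\begin{example}
If $h_1=h_2=h$ and $\alpha_2>\alpha_1\vee1$, then $R\asymp h^{(1-\alpha_1+\alpha_1/\alpha_2)/2}$, with no logarithm. If $\alpha_1=\alpha_2=\alpha\ge1$, then
$$R\asymp\big(h_1+h_2\log(e/h_2)\big)^{1-\alpha/2},$$
so observing only one process more often gains at most a logarithm. With different indices the gain can be polynomial. For $\alpha_1=3/2$ and $\alpha_2=1$ we have $R=h_1^{1/2}+(h_2\log(eh_1/h_2))^{1/3}$.
\end{example}

\section{Implementation}
\subsection{Choice of the threshold when the indices are unknown}
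The estimator $\hIC(\theta)$ uses $\alpha_1$ and $\alpha_2$. We can avoid this by matching each large increment of $\Xa$ with a single increment of $\Xb$. Put
$$U(\ell)=\sqrt{\ell\log(e/\ell)},\qquad U_q=U(h_q),\qquad \bar R=U_1^{\gamma_1}+U_2^{\gamma_2}.$$
Then $R/2\le\bar R\le R\sqrt{\log(e/h_1)}$. On the thinned data, let $y_I$ be the increment of largest absolute value among the $\Xb(I')$ with $I'\sim I$, the earliest one in case of ties. Define
$$
\hIC^{\,ad}=H(\Xa,\Xb)-\sum_Ix\,y_I\,1_{\{|x|>\Lambda U_1,\ |y_I|>\Lambda U_2\}} .
$$
For synchronous data the subtracted terms have the form of one of the estimators of a single co-jump proposed in \cite{GM}.

\begin{theorem}[Unknown indices]\label{ad}
\ \\
1. There is $\Lambda_1\ge1$, depending only on $A$, with the following property. Under \textbf{A4}, for $\Lambda\ge\Lambda_1$, all $\alpha_1,\alpha_2\in[0,2]$ and all $X\in\cS(\alpha_1,\alpha_2)$,
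$$E|\hIC^{\,ad}-IC|\le K\bar R.$$
2. Under \textbf{A5}, if $\alpha_1,\alpha_2<2$, every estimator $T$ satisfies
$$
\sup_{X\in\cS(\alpha_1,\alpha_2)\cup\cS(0,2)\cup\cS(2,0)}E|T-IC|\ \ge\ \frac1K\sum_{q:\,\gamma_q<1}U_q^{\gamma_q}.
$$
\end{theorem}

Suppose that $0<\alpha_1<2$ and $1<\alpha_2<2$, so that $\gamma_1<1$. The last sum then has order $\bar R$, and $U_1=o(\bar R)$ as $h_1\to0$. Hence an estimator with risk $O(U_1)$ on $\cS(0,2)\cup\cS(2,0)$, where the optimal speed is $\sqrt{h_1}$, has risk at least of order $\bar R$ on $\cS(\alpha_1,\alpha_2)$. In this sense $\hIC^{\,ad}$ is optimal, and no estimator attains (\ref{R}) for all indices at once.

\subsection{Irregular grids}
If the lengths of the intervals vary widely, we do not thin the data, and we choose a level $\theta$ for each pair of intervals. For deterministic partitions put $Q=(\sum_I|I|^2+\sum_{I'}|I'|^2)^{1/2}$.

\begin{theorem}[Arbitrary deterministic grids]\label{irr}
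For any two deterministic partitions and all $\alpha_1,\alpha_2\in[0,2]$, the minimax risk $\mathcal R=\inf_T\sup_{X\in\cS(\alpha_1,\alpha_2)}E|T-IC|$ satisfies
$$
\frac1K\Big(Q+\sum_{q=1,2}\sum_{B\in\pi^{(q)}}|B|^{1+\gamma_q/2}\Big)\le\mathcal R\le
K\Big(Q+\sum_{q=1,2}\sum_{B\in\pi^{(q)}}|B|\,U(|B|)^{\gamma_q}\Big).
$$
\end{theorem}

\section{Conclusions}
The threshold estimator of \cite{GM} identifies $IC$ and $CJ$ for arbitrary jumps and arbitrary asynchronous stopping times with vanishing mesh. The best uniform speed is (\ref{R}). It is reached by truncating the products of the increments, and not knowing the indices costs at most a logarithmic factor.

The lower bounds concern the full class (\ref{class}) and use coefficients which vary inside the observation intervals. They do not exclude faster speeds in smaller models. We have not determined the exact constants, nor the exact logarithmic factor in Theorem \ref{irr}.

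\section{Appendix}
We use the following standard fact (\cite{JS}, Theorem I.4.47). Along partitions made of stopping times whose mesh tends to zero, the sum of the squared increments of a semimartingale $V$ tends in probability to $[V]_1$.

We also use the usual integral form of the Hayashi--Yoshida error. For semimartingales $V,V'$, integration by parts gives
$$
V(I)V'(I')=[V,V'](I\cap I')+\int_{I'}V(I\cap[0,s[)\,dV'_s+\int_IV'(I'\cap[0,s[)\,dV_s .
$$
The event $\{I\sim I'\}$ is known at the later of the two left endpoints, and both integrands vanish up to that time. So we may sum over $I\sim I'$ inside the integrals, and obtain
\begin{equation}\label{HYid}
H(V,V')-[V,V']_1=\int_0^1(V_{s-}-V_{\lambda(s)})\,dV'_s+\int_0^1(V'_{s-}-V'_{\lambda'(s)})\,dV_s .
\end{equation}
Here, for $s\in I'$, $\lambda(s)$ is the left endpoint of the first $I$ overlapping $I'$, and $\lambda'$ is defined symmetrically. The integrands are predictable. The lags $s-\lambda(s)$ and $s-\lambda'(s)$ are positive and at most the sum of the two meshes. If the meshes tend to zero, dominated convergence for stochastic integrals gives
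\begin{equation}\label{HYcons}
H(V,V')\toP[V,V']_1 .
\end{equation}

\subsection{Consistency}
By passing to subsequences we may assume that the limits in \textbf{A3} hold a.s.

\begin{lemma}\label{lind}
For $C=C^{(q)}$ we have $\sum_{B\in\pi^{(q)}}C(B)^21_{\{|C(B)|>\sqrt{r_n}/2\}}\toP0$.
\end{lemma}

\begin{proof}
Let $W$ be a Brownian motion and $k\ge1$. We claim that there is an a.s.\ finite $L$ such that $\sum W(B)^4\le L\delta$ for all $\delta\le1$ and all families of disjoint intervals $B\subset[0,k]$ of length at most $\delta$. It is enough to treat $\delta=2^{-j}$. Let $G_l$, $0\le l\le k/\delta$, be the H\"older seminorm of order $1/4$ of $W$ on $[l\delta,(l+2)\delta]$. Each $B$ lies in one of these intervals, so $\sum W(B)^4\le2\delta\sum_lG_l^4$. The variables $G_l^4/\delta$ are $1$-dependent and have a fixed law with all moments. Thus $\sum_lG_l^4$ has bounded mean and variance $O(\delta)$. The claim follows from Chebyshev's inequality and the Borel--Cantelli lemma.

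Now write $C=C'+C''$ with $C'=\int1_{\{c^{(q)}\le k\}}dC$. The process $C'$ is a time changed Brownian motion whose clock has speed at most $k$. Hence $\sum C'(B)^4\le Lkh^{(n)}$ for large $n$. Since $(s+t)^21_{\{|s+t|>u\}}\le16s^4/u^2+4t^2$, the sum in the statement is at most
$$64Lk\,h^{(n)}/r_n+4\sum C''(B)^2\toP4\int_0^1c^{(q)}_t1_{\{c^{(q)}_t>k\}}dt .$$
Let $k\to\infty$.
\end{proof}

\pf{Proof of Theorem \ref{cons}.}
Write $\xi=C^{(1)}(I)$ and $\eta=C^{(2)}(I')$. For $\eps>0$ decompose $\Xq=C^{(q)}+N^{(q)}+Z^{(q)}$, where $N^{(q)}$ is the sum of the finitely many jumps of absolute size above $\eps$. Then $[Z^{(q)}]_1$ is the sum of the remaining squared jumps, and it tends to $0$ a.s.\ as $\eps\to0$.

If $N^{(1)}$ does not jump in $I$, then
$$(x_\star-\xi)^2+\sqrt{r_n}\,|x-x_\star|\le5\xi^21_{\{|\xi|>\sqrt{r_n}/2\}}+5Z^{(1)}(I)^2 .$$
Indeed, if $x^2\le r_n$ the left side equals $Z^{(1)}(I)^2$. Otherwise $m=|\xi|\vee|Z^{(1)}(I)|$ exceeds $\sqrt{r_n}/2$, and the left side is at most $5m^2$. On the other intervals, whose number is bounded in $n$, the left side tends to zero uniformly. Using Lemma \ref{lind} and then letting $\eps\to0$, we get
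\begin{equation}\label{two}
\sum_I(x_\star-\xi)^2\toP0,\qquad\sqrt{r_n}\sum_I|x-x_\star|\toP0 ,
\end{equation}
and the same holds for $\Xb$. By (\ref{HYcons}), it remains to show that $\sum_{I\sim I'}(x_\star y_\star-\xi\eta)\toP0$.

Consider first the pairs in which neither interval contains the other. Each interval belongs to at most two such pairs. Their contribution therefore vanishes by (\ref{two}) and the Cauchy--Schwarz inequality.

Next consider the pairs with $I'\subset I$, and let $I^\circ$ be the union of the $I'$ contained in $I$. Their contribution equals
\begin{equation}\label{nested}
\sum_Ix_\star\sum_{I'\subset I}(y_\star-y)+\sum_I(x_\star-\xi)\Xb(I^\circ)+\sum_I\xi\,(N^{(2)}+Z^{(2)})(I^\circ).
\end{equation}
For every semimartingale $V$,
\begin{equation}\label{inner}
\sum_IV(I^\circ)^2\le4[V]_1+o_P(1).
\end{equation}
To see this, cut each $I=]S,T]$ at the first observation time of $\Xb$ in $[S,T]$, or at $T$ if there is none. This gives a partition made of stopping times. A nonempty $I^\circ$ is the second piece of $I$ with at most one interval of the common refinement of $\pi^{(1)}$ and $\pi^{(2)}$ removed. Convergence of the quadratic sums along these two partitions gives (\ref{inner}).

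The first sum in (\ref{nested}) is bounded by $\sqrt{r_n}\sum_{I'}|y-y_\star|$, which tends to zero. The second tends to zero by (\ref{two}) and (\ref{inner}). In the third, the part with $N^{(2)}$ is bounded by $\max_I|\xi|$ times the total variation of $N^{(2)}$, so it tends to zero. The part with $Z^{(2)}$ is bounded by $2([C^{(1)}]_1[Z^{(2)}]_1)^{1/2}+o_P(1)$, and we let $\eps\to0$.

The pairs with $I\subset I'$ are symmetric. Those with $I=I'$ have been counted twice, and their contribution vanishes by Cauchy--Schwarz. \qed

\subsection{Upper bounds}
Let $X\in\cS(\alpha_1,\alpha_2)$ and write $\Xq=D^{(q)}+J^{(q)}$. Here $J^{(q)}$ is the compensated sum of the jumps of $\Xq$ if $\alpha_q>1$, and their plain sum if $\alpha_q\le1$. Then $D^{(q)}$ is continuous, its drift and spot variance are bounded by $A$, and $[J^{(1)},J^{(2)}]_1=CJ$. We often use that $x^2\le w_q(x)$, that $w_q$ increases with $|x|$, and that $w_q(tx)\le t^2w_q(x)$ for $t\ge1$. A stochastic interval is a set $]S,T]$, where $S\le T\le 1$ are stopping times.

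\begin{lemma}\label{mom}
Let $B,B',B''$ be stochastic intervals with lengths bounded by positive constants $\ell,\ell',\ell''\le2$, and with $B\cap B'=\emptyset$. For $p,q\in\{1,2\}$, let $(G,m)$ be one of the pairs
$$(1,\,1),\qquad\big(w_q(J^{(q)}(B)),\,\ell\big),\qquad\big(w_q(J^{(q)}(B))\,w_p(J^{(p)}(B')),\,\ell\ell'\big).$$
Let $V=D(B'')/\sqrt{\ell''}$, where $D$ is $D^{(1)}$ or $D^{(2)}$. Then, for all $s\ge0$,
$$E\big[G\,(1+V^2)1_{\{|V|\ge s\}}\big]\le Km\,e^{-s^2/K_A},$$
where $K_A$ depends only on $A$.
\end{lemma}

\begin{proof}
Condition on the past at the left endpoint of $B$. The second moment of $J^{(q)}(B)$ is at most $K\ell$. Its absolute moment of order $\alpha_q$ is at most $K$ times the expectation of $\sum_{t\in B}|\Delta\Xq_t|^{\alpha_q}$, where $0^0=0$. This follows from subadditivity if $\alpha_q\le1$, and from the Burkholder--Davis--Gundy inequality if $\alpha_q>1$. So the conditional expectation of $w_q(J^{(q)}(B))$ is at most $K\ell$. If $B$ and $B'$ are both nonempty, one of them ends no later than the other starts, and this event is known at that start. Conditioning there gives $EG\le Km$ in the third case too.

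This argument uses only the compensator of the jumps. By Girsanov's theorem (\cite{JS}, Theorem III.3.24), the compensator is unchanged if $P$ is multiplied by the stochastic exponential of a continuous martingale with bounded bracket. Apply this to the martingale part of $t(\ell'')^{-1/2}\int1_{B''}dD$. We get
$$E[Ge^{tV}]\le Km\,e^{At^2/2+A|t|\sqrt2},\qquad t\in\mathbb R.$$
Finally use $(1+V^2)1_{\{|V|\ge s\}}\le2e^{(1+t)|V|-ts}$, with $t$ a small multiple of $s$ depending only on $A$.
\end{proof}

Put $w(x,y)=w_1(x)\vee w_2(y)$ and $g(x,y)=|xy|/w(x,y)$, with $g(0,0)=0$. Let
$$u_1=\sqrt{h_1},\qquad u_2=\sqrt{h_2\log(eh_1/h_2)} .$$
Then $u_2\le u_1\le1$, $U_2\le U_1\le1$, $\gamma_q\in[0,1]$ and $R\ge u_q^{\gamma_q}\ge u_q$. If $\alpha_1,\alpha_2\ge1$, then $\gamma_q=\kappa\alpha_q$ with $\kappa=1/\alpha_1+1/\alpha_2-1$.

\begin{lemma}\label{geo}
For all real $x,y$ the following hold.
\begin{enumerate}
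\item $g(x,y)\le|x|^{\gamma_1}\le R\,(1\vee|x|/u_1)$ and $g(x,y)\le|y|^{\gamma_2}\le R\,(1\vee|y|/u_2)$.
\item If $|x|\le U_1$ and $|y|\le U_2$, then $g(x,y)\le K_0R$, where $K_0=K_0(\alpha_1,\alpha_2)\ge1$.
\item If $g(x,y)>R$, then $|xy|\le R\,(x/u_1)^2w_2(y)$ and $|xy|\le R\,(y/u_2)^2w_1(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $xy\neq0$.

{\it Statement 1.} If $\alpha_2\le1$, then $w(x,y)\ge|y|$ and $\gamma_1=1$. Otherwise
$$w(x,y)\ge w_1(x)^{1-1/\alpha_2}w_2(y)^{1/\alpha_2}\ge|x|^{1-\gamma_1}|y|.$$
So $g\le|x|^{\gamma_1}\le u_1^{\gamma_1}(1\vee|x|/u_1)$. The other bound is symmetric.

{\it Statement 2.} If $\alpha_q<1$ for some $q$, then $g\le U_1^{2-\alpha_q}\le K\sqrt{h_1}$. If $\alpha_1=\alpha_2\ge1$, then $g\le U_2^{\gamma_2}$, which is the third term of $R$. In the remaining case $\gamma_1$ and $\gamma_2$ are positive and distinct. Call them $\gamma_-<\gamma_+$, and choose $\eps>0$ with $(1+\eps)\gamma_-<\gamma_+$. If $h_2\le h_1^{1+\eps}$, then $U_2\le Ku_2$, so $g\le Ku_2^{\gamma_2}$. Otherwise
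$$g\le U_1^{\gamma_+}\le Kh_1^{(1+\eps)\gamma_-/2}\le Kh_2^{\gamma_-/2}\le KR.$$

{\it Statement 3.} By statement 1 we have $|x|>u_1$. The first inequality reads $u_1^2\le R|x|\,w_2(y)/|y|$, which is clear if $\alpha_2\le1$. Let $\alpha_2>1$. From $|xy|>Rw_1(x)\ge u_1^{\gamma_1+\alpha_1}$ we get $|y|>u_1^{\alpha_1/\alpha_2}\,u_1/|x|$. Since $\alpha_2-1\le1$, it follows that
$$w_2(y)/|y|\ge|y|^{\alpha_2-1}\ge u_1^{1-\gamma_1}\,u_1/|x|.$$
Multiply by $R|x|\ge u_1^{\gamma_1}|x|$. The second inequality is symmetric.
\end{proof}

The next lemma is the key estimate. It compares a deleted product with the product of the jump parts over the common portion of the two intervals.

\begin{lemma}\label{pair}
There is $\Lambda_0=\Lambda_0(\alpha_1,\alpha_2,A)$ with the following property. Let $I,I'$ be stochastic intervals of lengths at most $2h_1$ and $2h_2$. Put $z=J^{(1)}(I\cap I')$ and $z'=J^{(2)}(I\cap I')$. If $\theta\ge\Lambda_0R$ and $\cD=\{g(x,y)>\theta\}$, then
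$$E|zz'-xy1_\cD|\le K\theta h_2 .$$
\end{lemma}

\begin{proof}
Take $\Lambda_0=K_0s^2$, with $s\ge1$ to be chosen. By Lemma \ref{geo} and the inequality $g(sx,sy)\le s^2g(x,y)$, on $\cD$ we have
\begin{equation}\label{onD}
|x|>su_1,\qquad|y|>su_2,\qquad\text{and}\quad\big(|x|>sU_1\ \text{ or }\ |y|>sU_2\big).
\end{equation}
Write $x=z+\xi+\zeta$ and $y=z'+\eta+\zeta'$, where now
$$\xi=D^{(1)}(I),\quad\zeta=J^{(1)}(I\setminus I'),\quad\eta=D^{(2)}(I'),\quad\zeta'=J^{(2)}(I'\setminus I).$$
Put $e_1=|\xi|+|\zeta|$, $e_2=|\eta|+|\zeta'|$ and
$$\mathcal E=\{6|\eta|>su_2\}\cap\big(\{6|\xi|>sU_1\}\cup\{6|\eta|>sU_2\}\big).$$
We claim that
\begin{equation}\label{det}
\begin{split}
|zz'-xy1_\cD|\le{}&K\theta\,w(z,z')\Big(1+\frac{e_1^2}{u_1^2}+\frac{e_2^2}{u_2^2}\Big)+K\theta\,w_2(\zeta')\frac{e_1^2}{u_1^2}\\
&+K\theta\,w_1(\zeta)\frac{\eta^2}{u_2^2}1_{\{6|\eta|>su_2\}}+36|\xi\eta|1_{\mathcal E}.
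\end{split}
\end{equation}

{\it Case 1: $|z|\ge2e_1$ and $|z'|\ge2e_2$.} Then $|z|/2\le|x|\le3|z|/2$, the same holds for $y$ and $z'$, and $w(x,y)\le\frac94w(z,z')$. Outside $\cD$ we have $|zz'|\le4|xy|\le9\theta w(z,z')$. On $\cD$, statement 1 of Lemma \ref{geo} gives $|y|\le Rw(x,y)/u_1$ and $|x|\le Rw(x,y)/u_2$. Hence
$$|zz'-xy|\le e_1|y|+2e_2|x|\le KR\,w(z,z')(e_1/u_1+e_2/u_2).$$

{\it Case 2: $|z|<2e_1$ or $|z'|<2e_2$.} Statement 1 gives $|zz'|\le Rw(z,z')(1+2e_1/u_1+2e_2/u_2)$. We show that on $\cD$ the product $|xy|$ is itself bounded by the right side of (\ref{det}), using statement 3.
\begin{itemize}
\item If $|z'|\ge2e_2$, then $|x|\le3e_1$ and $|xy|\le KR(e_1/u_1)^2w_2(z')$.
\item If $|z|\ge2e_1$, then $|y|\le3e_2$ and $|xy|\le KR(e_2/u_2)^2w_1(z)$.
\end{itemize}
Otherwise $|x|\le3e_1$ and $|y|\le3e_2$, and there are three possibilities.
\begin{itemize}
\item If $|\zeta'|\ge|\eta|$, then $|y|\le6|\zeta'|$ and $|xy|\le KR(e_1/u_1)^2w_2(\zeta')$.
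\item If $|\zeta'|<|\eta|$ and $|\zeta|\ge|\xi|$, then $su_2<|y|\le6|\eta|$ and $|xy|\le KR(\eta/u_2)^2w_1(\zeta)$.
\item If $|\zeta'|<|\eta|$ and $|\zeta|<|\xi|$, then $|x|\le6|\xi|$ and $|y|\le6|\eta|$, and $\mathcal E$ occurs by (\ref{onD}).
\end{itemize}
This proves (\ref{det}).

We now take expectations. The sets $I\cap I'$, $I\setminus I'$ and $I'\setminus I$ are disjoint, and each is a union of at most two stochastic intervals. Their lengths are at most $2h_2$, $2h_1$ and $2h_2$. Lemma \ref{mom} therefore gives
$$Ew(z,z')\le Kh_2,\qquad E[w(z,z')e_q^2]\le Kh_2h_q,\qquad E[w_2(\zeta')e_1^2]\le Kh_2h_1 .$$
Since $u_q^2\ge h_q$, the first line of (\ref{det}) has expectation at most $K\theta h_2$. For $s$ large enough, depending only on $A$, the same lemma gives
$$E\Big[w_1(\zeta)\frac{\eta^2}{u_2^2}1_{\{6|\eta|>su_2\}}\Big]\le Kh_1\frac{h_2}{h_1},\qquad
P(\mathcal E)\le K\min\Big\{\Big(\frac{h_2}{h_1}\Big)^4,h_1^4\Big\}\le Kh_2^2 .$$
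Finally $E|\xi\eta|1_{\mathcal E}\le\|\xi\|_4\|\eta\|_4P(\mathcal E)^{1/2}\le K\sqrt{h_1}\,h_2\le K\theta h_2$.
\end{proof}

\pf{Proof of Theorem \ref{up}.}
With $z,z',\cD$ defined for each pair as in Lemma \ref{pair},
\begin{equation}\label{dec}
\begin{split}
\hIC(\theta)-IC={}&\big(H(\Xa,\Xb)-[\Xa,\Xb]_1\big)\\
&+\Big(CJ-\sum_{I\sim I'}zz'\Big)+\sum_{I\sim I'}(zz'-xy1_\cD).
\end{split}
\end{equation}
Up to its sign, the error for $CJ$ is the sum of the last two terms.

Each of $\Xq$ and $J^{(q)}$ has bounded drift and a martingale part whose predictable bracket has bounded density. By Doob's inequality, the integrands in (\ref{HYid}) have second moment at most $Kh_1$. So the first term of (\ref{dec}) has $L^1$ norm at most $K\sqrt{h_1}\le K\theta$. The same holds for the second term: apply (\ref{HYid}) to $J^{(1)},J^{(2)}$, with both partitions equal to the common refinement.

Two intervals can overlap only if their windows meet. Each window of $\pi^{(2)}$ meets a bounded number of windows of $\pi^{(1)}$. So the last sum involves a deterministic set of at most $K/h_2$ pairs of indices, and Lemma \ref{pair} concludes the proof. \qed

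\pf{Proof of Theorem \ref{ad}, part 1.}
Put $\theta=(\Lambda\vee2\Lambda_0)\bar R$. By Theorem \ref{up} it is enough to compare $\hIC^{\,ad}$ with $\hIC(\theta)$. Choose $\Lambda_1$ so that the exponential factor in Lemma \ref{mom}, for $\ell''=2h_q$ and the event $|D(B'')|\ge\Lambda_1U_q/2$, is at most $h_q$. This choice depends only on $A$.

A product deleted by $\hIC^{\,ad}$ but not by $\hIC(\theta)$ satisfies
$$|xy|\le\theta\big(w_1(x)1_{\{|x|>\Lambda U_1\}}+w_2(y)1_{\{|y|>\Lambda U_2\}}\big).$$
Each $I$ occurs in at most one such product, and each $I'$ in a bounded number of them. Moreover
$$w_1(x)1_{\{|x|>\Lambda U_1\}}\le4w_1(J^{(1)}(I))+4(1+\xi^2)1_{\{|\xi|>\Lambda U_1/2\}},$$
which has expectation at most $Kh_1$. The corresponding bound for $y$ is $Kh_2$. So these products contribute at most $K\theta$ in $L^1$.

Now take a product deleted by $\hIC(\theta)$ only. Statement 1 of Lemma \ref{geo} shows that $|x|>\Lambda U_1$ and $|y|>\Lambda U_2$. Hence $|y|\le|\Xb(B)|$ for some other interval $B\in\pi^{(2)}$ which overlaps $I$. In Case 2 of the proof of Lemma \ref{pair}, $|xy|$ is bounded by the right side of (\ref{det}), whose expectation is at most $K\theta h_2$. In Case 1,
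$$|xy|\le w(x,y)|y|^{\gamma_2}\le Kw(z,z')\big(|D^{(2)}(B)|^{\gamma_2}+|J^{(2)}(B)|^{\gamma_2}\big).$$
Let $t=h_1^{1/(\alpha_2\vee1)}$. For all real $v$,
$$|v|^{\gamma_2}\le(\Lambda U_2)^{\gamma_2}\Big(1+\frac{v^2}{h_2}1_{\{|v|>\Lambda U_2\}}\Big),\qquad|v|^{\gamma_2}\le t^{\gamma_2}\Big(1+\frac{w_2(v)}{h_1}\Big).$$
We also have $2\gamma_2\ge(\alpha_2\vee1)\gamma_1$. Indeed $\gamma_2\ge1/2$ if $\alpha_2\le1$, $\gamma_2=1$ if $\alpha_1\le1$, and $\gamma_q=\kappa\alpha_q$ otherwise. Thus $t^{\gamma_2}\le h_1^{\gamma_1/2}\le\bar R$, and in Case 1
$$|xy|\le K\bar R\,w(z,z')\Big[1+\sum_B\Big(\frac{D^{(2)}(B)^2}{h_2}1_{\{|D^{(2)}(B)|>\Lambda U_2\}}+\frac{w_2(J^{(2)}(B))}{h_1}\Big)\Big].$$
The sum runs over the at most $Kh_1/h_2$ intervals of $\pi^{(2)}$, other than $I'$, whose windows meet the window of $I$. They are disjoint from $I\cap I'$. By Lemma \ref{mom} the expectation is at most
$$K\bar R\,h_2\Big[1+\frac{h_1}{h_2}\Big(h_2+\frac{h_2}{h_1}\Big)\Big]\le K\bar R\,h_2.$$
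Summing over the $K/h_2$ pairs of indices gives the result. \qed

\subsection{Lower bounds}
Each lower bound comes from two square integrable martingale models whose observations have {\it the same law}. Denoting their expectations by $E_0$ and $E_1$, we have for any estimator $T$
\begin{equation}\label{twopt}
E_0|T-IC|+E_1|T-IC|\ge|E_0IC-E_1IC| .
\end{equation}
We call the right side the {\it gap}. Since $E[IC+CJ]=E[\Xa_1\Xb_1]$ is the same in both models, $CJ$ has the same gap.

The models are built from independent blocks, and a process stays constant whenever its motion is not specified. They involve a small constant $\delta\in]0,1]$. Their spot variances will be at most $K$ and their jump integrals in (\ref{class}) at most $K\delta$, with $K$ independent of $\delta$. After fixing $\delta$ and multiplying both processes by a small constant, (\ref{class}) holds and the gap changes only by a constant factor. We need two tools.

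\medskip\noindent{\it Embedding.} We use the construction of Bass \cite{Bass}. If $f$ is $k$-Lipschitz and $W$ is a Brownian motion, then $E[f(W_1)|\mathcal F_t]$ is a continuous martingale from $Ef(W_1)$ to $f(W_1)$, with diffusion coefficient at most $k$. Call a law {\it regular} if it is the law of $f(W_1)$ for a $36$-Lipschitz $f$. By scaling, if $Y$ has a regular law, a continuous martingale with bounded spot variance can go from $\sqrt\ell\,EY$ to a variable distributed as $\sqrt\ell\,Y$ in time $\ell/3$, or in time $\ell/2$.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Every law with density $L\varphi$, where $1/6\le L\le6$, is regular. Indeed, let $\Psi$ be its distribution function and $f=\Psi^{-1}\circ\Phi$. The function $\psi=\varphi\circ\Phi^{-1}$ is concave, symmetric about $1/2$ and zero at $0$, and $\Psi\wedge(1-\Psi)\le6\,(\Phi\wedge(1-\Phi))$. At $v=f(t)$ this gives $\varphi(t)=\psi(\Psi(v))\le6\psi(\Phi(v))=6\varphi(v)$. Hence $f'(t)=\varphi(t)/(L(v)\varphi(v))\le36$.

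\medskip\noindent{\it Splitting a Gaussian variable.} For $\beta>0$ put $\Gamma=\sqrt2e^{\beta^2}$, and let $0<p\le1/(2\Gamma)$. The density of $N(\pm\beta,1/2)$ relative to $N(0,1)$ is $L_\pm(v)=\Gamma e^{-(v\mp2\beta)^2/2}$, so $L_\pm\le\Gamma$ and $|L_\pm'|\le\Gamma$. The function
$$L_0=\frac{1-\frac p2(L_++L_-)}{1-p}$$
is even and takes values in $[1/2,2]$. Let $S$ take the values $1,-1,0$ with probabilities $p/2,p/2,1-p$. Given $S$, let $Y$ have density $L_+\varphi$, $L_-\varphi$ or $L_0\varphi$ respectively. These three laws are regular, and
\begin{equation}\label{split}
Y\sim N(0,1),\qquad E[Y|S]=\beta S,\qquad P(S=\pm1|Y)=\tfrac p2L_\pm(Y).
\end{equation}

From $(S,Y)$ we build the {\it hidden jump martingale} on an interval of length $\ell$. If $S\ne0$, it jumps by $\beta\sqrt\ell\,S$ at a uniformly distributed time in the first half. This jump is symmetric and has intensity at most $4p/\ell$. In the second half the martingale moves continuously to $\sqrt\ell\,Y$, by embedding the law of $Y$ given $S$. Its spot variance is bounded and its total increment is exactly $N(0,\ell)$.

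\medskip
The next three lemmas correspond to the three terms of (\ref{R}).

\begin{lemma}\label{L1}
For any deterministic partitions there are two models in $\cS(\alpha_1,\alpha_2)$ with gap at least $K^{-1}\sum_I|I|^{1+\gamma_1/2}$. If $\alpha_1,\alpha_2<2$ and $\gamma_1<1$, there are also a model in $\cS(0,2)$ and a model in $\cS(\alpha_1,\alpha_2)$ with gap at least $K^{-1}\sum_I|I|\,U(|I|)^{\gamma_1}$. The same holds with the roles of the two processes exchanged.
\end{lemma}

\begin{proof}
Each $I\in\pi^{(1)}$ is a block. Let $\ell=|I|$. Take $\beta=1$ for the first claim, and $\beta^2=\eps\log(e/\ell)$, with $\eps\in]0,1]$ small, for the second. Let $p=1/(2\Gamma)$ and $d_1=\beta\sqrt\ell\le1$, and put
$$(d_2,\lambda)=\big(d_1^{\alpha_1/\alpha_2},\ \delta d_1^{-\alpha_1}\big)\ \text{ if }\alpha_2>1,\qquad(d_2,\lambda)=(1,\delta)\ \text{ if }\alpha_2\le1 .$$
Then $\lambda w_q(d_q)\le\delta$ and $\lambda d_1d_2=\delta d_1^{\gamma_1}$. Let $\nu=\lambda/p$. For $\delta$ small,
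\begin{equation}\label{small}
\nu\ell\le1,\qquad\nu d_2\sqrt\ell\le1 .
\end{equation}
For $\beta=1$ this is clear, and moreover $\nu w_2(d_2)\le K\delta$. For the second claim we have $0<\alpha_1<2$ and $1<\alpha_2<2$. So each of $\lambda\ell$, $\lambda d_2\sqrt\ell$ and $\lambda d_2^2$ is at most $K\delta$ times a positive power of $\ell$, with an exponent that does not depend on $\eps$. Since $1/p\le K\ell^{-\eps}$, a small $\eps$ gives both (\ref{small}) and $\nu d_2^2\le K\delta$.

Take $(S,Y)$ as in (\ref{split}). Independently, take a Brownian motion $W$ and a Poisson process $N$ of rate $\nu$. On the middle third of $I$, with time measured from its start, let
$$Z_t=W_t+d_2S\,(N_t-\nu t).$$
We stop $Z$ at the first time $\tau$ at which $Z$ jumps, or $\nu d_2|Z|$ reaches $1$, or $t=\ell/3$. In both models $\Xb$ moves as the stopped $Z$ and $\Xa(I)=\sqrt\ell\,Y$. The observations then have the same law, whatever $\pi^{(2)}$ is.

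{\it Model 0.} On the first third, $\Xa$ is a Brownian motion of spot variance $3$ with total increment $\sqrt\ell\,Y$. Then $S$ is disclosed, and $Z$ is a martingale given $(S,Y)$. Here $IC=0$ and $\Xa$ is continuous, while $\Xb$ has jumps of size $d_2$ with intensity at most $\nu$. So the model belongs to the required class.

{\it Model 1.} Nothing is disclosed on the first third. On the middle third the filtration is generated by $Z$, which remains a martingale, and $\Xa$ moves as $d_1E[S|\mathcal F_t]$. Put
$$v_t=\nu d_2Z_t,\qquad k_t=\frac p{1-p}\exp\big(-\nu t-\nu^2d_2^2t/2\big).$$
By (\ref{small}), $p/2\le k_t\le2p\le1$. A jump reveals $S$. Before a jump, and for $t\le\tau$, Bayes' formula gives to $S=0$ and $S=\pm1$ conditional probabilities proportional to $1$ and $k_te^{\mp v_t}/2$. Since $|v_t|\le1$, we then have
$$P(S\ne0|\mathcal F_t)\le4p,\qquad P(S=0|\mathcal F_t)\ge\frac13,\qquad E[S|\mathcal F_t]=-\frac{k_t\sinh v_t}{1+k_t\cosh v_t}.$$
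So the jumps have intensity at most $4p\nu=4\lambda$, and their two components have sizes at most $2d_1$ and $d_2$. The derivative of the last fraction with respect to $v_t$ is $(k_t\cosh v_t+k_t^2)/(1+k_t\cosh v_t)^2\asymp p$. By It\^o's formula, up to time $\tau$ the spot covariance is negative, with absolute value of order $d_1p\nu d_2=\delta d_1^{\gamma_1}$. The spot variance of $\Xa$ is its square, and so is bounded.

Given the path of $Z$, the law of $Y$ is $N(\pm\beta,1/2)$ if a jump occurred. Otherwise its density relative to $N(0,1)$ lies between $1/6$ and $2+4p\Gamma=4$. In both cases it is regular, and $\sqrt\ell\,E[Y|Z]=d_1E[S|Z]$. On the last third we embed this law, so that $\Xa(I)=\sqrt\ell\,Y$.

On $\{S=0\}$ we have $Z=W$. By Doob's inequality and (\ref{small}), $P(\tau=\ell/3)\ge\frac12\cdot\frac23$. The block therefore contributes at least $\delta\ell d_1^{\gamma_1}/K$ to $-E_1IC$, and we sum over $I$. The order of the two meshes was not used, so the roles can be exchanged.
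\end{proof}

\begin{lemma}\label{L2}
Assume \textbf{A5}, $\gamma_2<\gamma_1$ and $h_1\ge8Mh_2$. There are two models in $\cS(\alpha_1,\alpha_2)$ with gap at least $u_2^{\gamma_2}/K$.
\end{lemma}

\begin{proof}
The condition $\gamma_2<\gamma_1$ forces $\alpha_1>1$ and $0<\alpha_2<\alpha_1$. Hence $\eps:=(1-\alpha_2/2)/4$ is positive and $\gamma_2\ge4\eps$. Put
$$\ell=\frac{h_2}M,\quad\beta^2=\eps\log\frac{eh_1}{h_2},\quad d_2=\beta\sqrt\ell,\quad d_1=d_2^{\alpha_2/\alpha_1},\quad\lambda=\delta d_2^{-\alpha_2},\quad p=\lambda\ell .$$
Then $d_q\le1$, $d_2\asymp u_2$, $\lambda w_q(d_q)=\delta$ and $\lambda d_1d_2=\delta d_2^{\gamma_2}$. Moreover $\Gamma\asymp(h_1/h_2)^\eps$, $p\le K\delta h_2^{4\eps}$ and $d_2\le K(h_2/h_1)^{1/4}$. So, for $\delta$ small,
\begin{equation}\label{small2}
p\Gamma\le1/2,\qquad\Gamma d_2^{\gamma_2}\le K .
\end{equation}

Each $I\in\pi^{(1)}$ is a block. Its first half contains at least $m=\lceil h_1/(4Mh_2)\rceil$ whole intervals of $\pi^{(2)}$. In $m$ of them choose subintervals $B_1,\dots,B_m$ of length $\ell$, in increasing order. Let $(S_k,Y_k)$, $k\le m$, be independent copies of (\ref{split}), and put
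$$P_k=P(S_k\ne0|Y_k)\le p\Gamma\le\tfrac12,\qquad\chi_k=1_{\{P_1+\dots+P_{k-1}\le2mp\}} .$$
Since $EP_k=p$, Markov's inequality gives $E\chi_k\ge1/2$. Since $\Gamma\le Km$,
\begin{equation}\label{budget}
\sum_k\chi_kP_k\le2mp+p\Gamma\le Kmp .
\end{equation}
In both models $\Xb$ moves only on the $B_k$, and
$$\Xb(B_k)=\sqrt\ell\,Y_k,\qquad\Xa(I)=d_1\sum_k\chi_kS_k .$$
The observations thus have the same law.

{\it Model 0.} On $B_k$, $\Xb$ is the hidden jump martingale built from $(S_k,Y_k)$. When it jumps, $\Xa$ jumps by $d_1\chi_kS_k$. Note that $\chi_k$ is known at the start of $B_k$. The jumps are symmetric and have intensity at most $4\lambda$, and $IC=0$.

{\it Model 1.} On $B_k$, $\Xb$ is a Brownian motion with increment $\sqrt\ell\,Y_k$. Given these Brownian paths, the $S_k$ are drawn independently according to (\ref{split}), and they are kept hidden during the first half of $I$. Each nonzero $S_k$ is disclosed at an independent uniform time in the second half. We let $\Xa$ move as $d_1E[\sum_k\chi_kS_k|\mathcal F_t]$. All the $S_k$ are known at the end of $I$, so $\Xa(I)$ has the required value.

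By (\ref{split}), $E[S_k|Y_k]$ is a $p\Gamma$-Lipschitz function of $Y_k$. So on $B_k$ the process $\Xa$ is continuous, with diffusion coefficient at most $d_1p\Gamma/\sqrt\ell=\delta\Gamma d_2^{\gamma_2}/\beta$. This is bounded by (\ref{small2}). In the second half $\Xb$ is constant and $\Xa$ is a martingale of finite variation, with jumps of size at most $2d_1$. By (\ref{budget}), their intensity is at most $4\sum_k\chi_kP_k/|I|\le K\lambda$. So the model is in the class.

The contribution of $B_k$ to $E_1IC$ is
$$E[\Xa(B_k)\Xb(B_k)]=d_1\sqrt\ell\,E\chi_k\,E[S_kY_k]\ge\tfrac12d_1d_2p=\tfrac12\delta\ell d_2^{\gamma_2}.$$
There are at least $1/h_1$ blocks, and $m\ell\ge h_1/(4M^2)$. This gives the gap.
\end{proof}

\begin{lemma}\label{L3}
Assume \textbf{A5} and $\alpha_1=\alpha_2=\alpha<2$. There are two models in $\cS(\alpha,\alpha)$ with gap at least $U_2^{2-\alpha}/K$.
\end{lemma}

\begin{proof}
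Each $I'\in\pi^{(2)}$ contains at most $M+1$ observation times of $\Xa$. So it contains an interval of length $\ell=h_2/(M(M+2))$ with no observation time in its interior. These intervals are the blocks, and there are at least $1/h_2$ of them. Put
$$\beta^2=(1-\alpha/2)\log(e/h_2),\qquad d=\beta\sqrt\ell\asymp U_2,\qquad p=\delta\ell d^{-\alpha}.$$
Then $d\le1$ and $p\Gamma\le K\delta\le1/2$ for $\delta$ small. On each block let $\Xa=\Xb$ be a Brownian motion in Model 0, and the hidden jump martingale in Model 1. In the latter the jump integral is at most $8pd^\alpha/\ell=8\delta$. The increments over the blocks are $N(0,\ell)$ in both models. The expected contribution of a block to $IC$ is $\ell$ in Model 0 and $\ell-pd^2=\ell-\delta\ell d^{2-\alpha}$ in Model 1.
\end{proof}

\pf{Proof of Theorem \ref{low}.}
The upper bounds follow from Theorem \ref{up}. By (\ref{twopt}), it is enough to find a gap of the order of each term of (\ref{R}).

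Lemma \ref{L1} gives gaps of order $h_1^{\gamma_1/2}$ and $h_2^{\gamma_2/2}$, which settles the first term. The second term is $u_2^{\gamma_2}$. If $\gamma_2\ge\gamma_1$ it is at most the first, because $u_2\le u_1\le1$. If $h_1<8Mh_2$ it has order $h_2^{\gamma_2/2}$. Otherwise Lemma \ref{L2} applies. The third term is given by Lemma \ref{L3}, except when $\alpha_1=\alpha_2=2$, in which case it equals the first. \qed

\pf{Proof of Theorem \ref{ad}, part 2.}
For each $q$ with $\gamma_q<1$, apply (\ref{twopt}) to the second pair of models in Lemma \ref{L1}. Under \textbf{A5}, $U(|B|)\asymp U_q$ for all $B\in\pi^{(q)}$. \qed

\pf{Proof of Theorem \ref{irr}.}
For the upper bound, use the product threshold estimator without thinning, with the level
$$\theta_{I,I'}=2\Lambda_0\big(U(|I|)^{\gamma_1}+U(|I'|)^{\gamma_2}\big)$$
for the pair $(I,I')$. Here $\Lambda_0$ is the larger of the constants for the two orderings of the indices. Apply Lemma \ref{pair} with the actual lengths in place of $h_1,h_2$, exchanging the processes if $|I'|>|I|$. Each pair contributes at most $K\theta_{I,I'}(|I|\wedge|I'|)$ to the $L^1$ norm of the last sum in (\ref{dec}). For fixed $I$ we have $\sum_{I':I'\sim I}|I|\wedge|I'|\le3|I|$, and symmetrically for fixed $I'$. This gives the double sum in the upper bound.

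Let $I_-$ be the first interval of $\pi^{(1)}$ overlapping $I'$. In (\ref{HYid}),
$$\int_0^1(s-\lambda(s))\,ds\le\sum_{I'}|I'|\,(|I'|+|I_-|)\le KQ^2 .$$
Indeed, the terms $|I'||I_-|$ with $I'\subset I_-$ add up to at most $\sum_I|I|^2$, and each $I$ occurs in at most one other term. The same bound holds for $\lambda'$ and for the common refinement. Hence the first two terms of (\ref{dec}) have $L^1$ norm at most $KQ$.

In the lower bound, the double sum comes from Lemma \ref{L1}. For the term $Q$, put $Q_1=(\sum_I|I|^2)^{1/2}$ and take independent Brownian motions $W,W'$. Up to a common constant factor, let $\Xb=W$ and $\Xa=W'+\int\rho\,dW$, where either $\rho=0$, or $\rho=|I|/Q_1\le1$ on each $I$. The two values of $IC$ are deterministic and differ by a constant times $Q_1$. Even if the whole path of $W$ is observed, the Kullback--Leibler divergence is $\frac12\sum_I|I|^2/Q_1^2=\frac12$. By Pinsker's inequality the total variation distance is at most $\frac12$, so the minimax risk is at least $Q_1/K$. Exchanging the two processes completes the proof. \qed

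\end{document}
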